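\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\title{Non-split link packing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand \R {\mathbb R}
\newcommand \CC {\mathbb C}
\newcommand \F {\mathbb F_2}
\newcommand \SSS {\mathbb S}
\newcommand \dd {\partial}
\newcommand \eps {\varepsilon}
\newcommand \inte {\operatorname{int}}
\renewcommand \Re {\operatorname{Re}}
\renewcommand \Im {\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmrk}{Remark}
\newtheorem{example}{Example}

\begin{document}

\begin{abstract}
We determine the order of the exponent in Freedman's link packing problem.
The problem asks for the largest number $n_L(\eps)$ of mutually split copies of a link~$L$ that fit in the unit cube if, within each copy, distinct components are at least $\eps$ apart.

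The answer is as follows. If $L$ is a split union of knots, then $n_L(\eps)$ is infinite for small~$\eps$. For every other link, boundary links included, $\log n_L(\eps)$ has order~$\eps^{-3}$, and the constant in the upper bound is absolute.
The proof finds an obstruction on a wall between two sublinks, a discrete analog of the overlap in the nearest-point covers used by Malyutin and Musin in their theorem on neighboring points.

We show that the order is the same if the copies are only split in pairs, and also if each copy has to be $\eps$-thick. The last version covers all nontrivial knots.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we solve, up to a constant factor in the exponent, a packing problem posed by Freedman~\cite{Fre23}.
Fix a link~$L$ and a number $\eps>0$. Let $n_L(\eps)$ be the largest number of copies of~$L$ that can be placed in the unit cube so that the copies lie in pairwise disjoint topological balls and, within each copy, distinct components are at distance at least~$\eps$.
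Different copies may run arbitrarily close to each other, and a component may be arbitrarily long and tangled. Hence no volume count applies, and it is not obvious that $n_L(\eps)$ is finite.
We list the earlier results known to us.

\begin{itemize}
\item {\it The Hopf link.} Freedman~\cite{Fre23} proved that $n_L(\eps)\le\exp(C\eps^{-3})$ if $L$ is the Hopf link.

\item {\it Homotopically essential links.} In the same paper he gave larger upper bounds for the other links that are nontrivial up to link homotopy. Manin and Portnoy~\cite{MP23} improved these bounds and widened the class of links to which they apply.

\item {\it The lower bound.} Manin and Portnoy also proved that for every link~$L$ there is $c_L>0$ with $n_L(\eps)\ge\exp(c_L\eps^{-3})$ for small~$\eps$. Thus Freedman's bound for the Hopf link has the right order.
\end{itemize}

These upper bounds rest on linking numbers and Milnor's invariants~\cite{Mil57}. They give nothing for a link on which all such invariants vanish, such as a nontrivial knot taken together with its preferred longitude.
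This leaves two questions. Is $n_L(\eps)$ finite for every non-split link with at least two components? Can it grow faster than it does for the Hopf link?
To our knowledge both have been open.
We prove that
$$
\exp(c_L\eps^{-3})\ \le\ n_L(\eps)\ \le\ \exp(C\eps^{-3})
$$
for small $\eps$ whenever $L$ is not a split union of knots, where $C$ does not depend on~$L$ (Corollary~\ref{cor:main}).

One step of our proof uses a discrete form of a device of Malyutin and Musin~\cite{MM23}.
Given a compact set covered by several pieces, they extend the cover to the ambient space by sending each point to the pieces nearest to it. A topological obstruction then forces the extended pieces to overlap. A point of the overlap is the center of an empty ball touching several of the original pieces, and the points of contact are called spherical neighbors.

For a link divided into two sublinks, the overlap is a wall between the two sublinks, and we need to know more than that it is nonempty.
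Here is the simplest statement of the kind we use.

\begin{prop}\label{prop:genus}
Let a non-split link $L\subset\SSS^3$ be the union of two nonempty disjoint sublinks $A$ and~$B$. Let $U\subset\SSS^3$ be a compact $3$-dimensional submanifold with $A\subset\inte U$ and $B\cap U=\emptyset$.
Let $D$ be a ball that contains $L$ in its interior and has boundary transverse to~$\dd U$.
Then $\dd U\cap D$ has a component of positive genus.
\end{prop}

Thus each copy of $L$ in a packing uses up a handle of the wall. This gives the upper bound above.
If the copies are only split in pairs, the handles can no longer be counted in this way. We then use a second obstruction, which lies in the homology of a finite quotient of the link group.

Several other ingredients are borrowed. Sorting the copies by a coloring of a grid, together with a finite amount of algebraic data, is Freedman's method~\cite{Fre23}. The position of the genus of a surface relative to a sphere was used by Pardon~\cite{Par11} to bound the distortion of knots. The exponential lower bound is due to Manin and Portnoy~\cite{MP23}; we include a proof because we need it for thick links.

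\section{Definitions and results}

All links, surfaces, and balls are smooth, and corners are rounded without mention. A knot is a link with one component. We regard $\R^3$ as a subset of~$\SSS^3$ and put $Q=[0,1]^3$.
A link is \emph{split} if some sphere in its complement has components of the link on both sides. It is \emph{totally split} if its components lie in pairwise disjoint balls.
The \emph{genus} of a closed orientable surface is the sum of the genera of its components.
For a finite group~$G$, we denote by $BG$ an Eilenberg--MacLane space~$K(G,1)$.

Given $\eps>0$, we set
$$
k:=\lfloor\sqrt3/\eps\rfloor+1,\qquad h:=3(k+1)^3,
$$
and divide $Q$ into $k^3$ equal closed cubes, called \emph{cells}.
Each cell has diameter less than~$\eps$. A union of cells is a cubical complex with at most $h$ edges, so its first Betti number over any field is at most~$h$.

We first prove the upper bound in Freedman's problem (Theorem~\ref{thm:split}). Then we state upper bounds under weaker splitting assumptions (Theorems~\ref{thm:pairs} and~\ref{thm:thick}) and a lower bound that serves for all versions (Theorem~\ref{thm:lower}). The section ends with corollaries.

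\subsection{Spherical neighbors and packings}

\begin{defn}[Spherical neighbors, after \cite{MM23}]
A round ball in $\R^3$ is \emph{empty} for a link~$L$ if its interior misses~$L$. Two distinct points of~$L$ on the boundary of an empty ball are \emph{spherical neighbors}.
\end{defn}

\begin{defn}[Separated and thick links]
A link $L\subset\R^3$ is \emph{$\eps$-separated} if its distinct components are at distance at least~$\eps$. It is \emph{$\eps$-thick} if no empty ball of radius less than $\eps$ has a pair of spherical neighbors on its boundary.
\end{defn}

\begin{rmrk}\label{rmrk:reach}
A link is $\eps$-separated if and only if no empty ball of radius less than $\eps/2$ touches two components. (Consider the ball whose diameter is a shortest segment between distinct components.) In particular, $\eps$-thick links are $\eps$-separated.

A link is $\eps$-thick if and only if its reach is at least~$\eps$. In this case the open normal disks of radius $\eps$ are pairwise disjoint, so the open $\eps$-neighborhoods of the components are disjoint tubular neighborhoods; see~\cite[Theorem~4.8]{Fed59}.
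\end{rmrk}

\begin{defn}[Packing numbers]
A finite family of links is \emph{split} if its members lie in the interiors of pairwise disjoint balls. A family is \emph{pairwise split} if every two of its members form a split family.
We denote by $n_L(\eps)$ the supremum of the sizes of split families of $\eps$-separated links in~$Q$ isotopic to~$L$. We denote by $n^*_L(\eps)$ the same supremum over pairwise split families.
Replacing `$\eps$-separated' with `$\eps$-thick' defines $t_L(\eps)$ and~$t^*_L(\eps)$.
\end{defn}

Clearly $t_L\le n_L\le n_L^*$ and $t_L\le t_L^*$.

\subsection{Nearest-point covers and walls}

Let $A$ and $B$ be disjoint nonempty compact sets in~$\R^3$. As in~\cite{MM23}, we extend the cover $\{A,B\}$ of $A\cup B$ to the closed cover of $\R^3$ formed by
$$
E_A:=\{z\mid d(z,A)\le d(z,B)\},\qquad E_B:=\{z\mid d(z,B)\le d(z,A)\}.
$$
The set $E_A\cap E_B$ consists of the centers of the empty balls that touch both $A$ and~$B$. We replace it by a surface taken from a short list.

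\begin{defn}[Walls]
A \emph{wall} for the pair $(A,B)$ is the boundary of a compact $3$-dimensional submanifold $U\subset\R^3$ with $A\subset\inte U$ and $B\cap U=\emptyset$.
\end{defn}

An arc from $A$ to $B$ that is transverse to a wall crosses it an odd number of times.

\begin{lem}\label{lem:walls}
Consider a finite family of pairs $(A,B)$ of nonempty compact subsets of~$Q$ with $d(A,B)\ge\eps$.
This family can be divided into at most $2^{k^3}$ classes so that the pairs in each class have a common wall of genus at most~$h$.
\end{lem}

\begin{proof}
Let $R(A,B)$ be the union of the cells whose centers lie in~$E_A$.
If a cell meets~$A$, then its center is at distance less than $\eps/2$ from~$A$, and hence at distance more than $\eps/2$ from~$B$. The same holds with $A$ and $B$ interchanged. Therefore $R(A,B)$ contains $A$ and misses~$B$.

Put two pairs in the same class if they give the same set $R=R(A,B)$. There are at most $2^{k^3}$ classes. For each class, take a regular neighborhood $U$ of~$R$ in $\R^3$ so thin that it misses the finitely many sets $B$ of this class. Then $\dd U$ is a wall for all pairs in the class.
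The Mayer--Vietoris sequence and Alexander duality give $b_1(\dd U)=2b_1(U)$. So the genus of $\dd U$ equals $b_1(R)$, which is at most~$h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:genus}]
Suppose that all components of $\dd U\cap D$ have genus zero.
The circles forming $\dd U\cap\dd D$ are disjoint, so they bound pairwise disjoint properly embedded disks in the complementary ball $\SSS^3\setminus\inte D$. (Take disks in $\dd D$ that are nested or disjoint, and push them in to different depths.)
Adding these disks to $\dd U\cap D$, we obtain finitely many disjoint spheres, all of which miss~$L$.

Take an arc in $\inte D$ that goes from $A$ to $B$ and is transverse to~$\dd U$. It crosses $\dd U$ an odd number of times and misses the added disks. Hence it crosses one of the spheres an odd number of times. This sphere separates the ends of the arc, so $L$ is split, a contradiction.
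\end{proof}

\begin{thm}\label{thm:split}
Consider a split family of $\eps$-separated links in~$Q$, each of which is non-split and has at least two components. Then the family has at most $2^{k^3}h$ members. The links need not be isotopic to each other.
\end{thm}

\begin{proof}
In each link, let $A$ be one component and let $B$ be the union of the others. By Lemma~\ref{lem:walls}, it suffices to show that if $n$ of the links have a common wall~$\Sigma$ of genus~$g$, then $n\le g$.

Let $D_1,\dots,D_n$ be disjoint balls containing these links. After a small perturbation their boundaries are transverse to~$\Sigma$.
By Proposition~\ref{prop:genus}, each surface $\Sigma\cap D_j$ contains two simple closed curves that meet transversally in a single point. Curves in different balls are disjoint. Hence the intersection matrix of the resulting $2n$ classes in $H_1(\Sigma;\F)$ is nondegenerate, and $2n\le 2g$.
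\end{proof}

\begin{rmrk}
The proof uses only that $d(A,B)\ge\eps$ and that some point of~$A$ and some point of~$B$ cannot be separated by a sphere missing $A\cup B$. So the same bound holds for spatial graphs and wild links with these two properties.
\end{rmrk}

\subsection{Finite quotients and pairwise split families}

A pairwise split family need not be split, as the three Borromean rings show. For such families we replace Proposition~\ref{prop:genus} by the following statement.

\begin{prop}\label{prop:quotient}
For every non-split link $L\subset\R^3$ there are a finite group $G$ and a continuous map $f\colon\SSS^3\setminus L\to BG$ with the following property.
Let $L$ be the union of nonempty disjoint sublinks $A$ and~$B$, and let $\Sigma$ be a wall for $(A,B)$. Suppose that $\Sigma=\Sigma_1\cup\Sigma_2$, where $\Sigma_1$ and $\Sigma_2$ are compact subsurfaces meeting exactly along their common boundary.
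Then at least one of the maps $f|_{\Sigma_1}$ and $f|_{\Sigma_2}$ is not null-homotopic.
\end{prop}

The group $G$ depends only on the isotopy type of~$L$. In particular, it does not depend on the wall, and this is what makes a count possible.

\begin{thm}\label{thm:pairs}
Let $L$ be a non-split link with at least two components, and let $G$ be as in Proposition~\ref{prop:quotient}. Then
$$
n^*_L(\eps)\ \le\ 2^{k^3}|G|^{2h}.
$$
\end{thm}

The proofs of Proposition~\ref{prop:quotient} and Theorem~\ref{thm:pairs} are given in Section~\ref{sec:proofs}.

\subsection{Thick links}

For a knot the separation condition is empty, and thickness is its natural substitute. Thickness constrains each copy individually: other copies are still free to enter its tubular neighborhood.

\begin{thm}\label{thm:thick}
A pairwise split family of $\eps$-thick links in~$Q$, none of which is an unlink, has at most $2^{k^3+h}$ members.
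\end{thm}

\begin{thm}[{cf.~\cite{MP23}}]\label{thm:lower}
For every link $L$ there is $c_L>0$ such that $t_L(\eps)\ge\exp(c_L\eps^{-3})$ for all sufficiently small~$\eps$.
\end{thm}

Both theorems are proved in Section~\ref{sec:proofs}.

\subsection{Corollaries}

\begin{cor}\label{cor:main}
There is an absolute constant $C$ such that for every link $L$ there are constants $c_L,C_L>0$ for which the following holds for all sufficiently small~$\eps$.
\begin{enumerate}
\item If $L$ is not totally split, then
$$
c_L\eps^{-3}\le\log n_L(\eps)\le C\eps^{-3}
\quad\text{and}\quad
c_L\eps^{-3}\le\log n^*_L(\eps)\le C_L\eps^{-3}.
$$
If $L$ is totally split, then $n_L(\eps)=\infty$.
\item If $L$ is not an unlink, then
$$
c_L\eps^{-3}\le\log t_L(\eps)\le\log t^*_L(\eps)\le C\eps^{-3}.
$$
If $L$ is an unlink, then $t_L(\eps)=\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
All lower bounds follow from Theorem~\ref{thm:lower}. The upper bound in~(2) is Theorem~\ref{thm:thick}.

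If $L$ is not totally split, let $L_0$ be a minimal sublink that is not totally split. Then $L_0$ has at least two components. It is non-split, because a split union of two totally split links is totally split. Deleting components gives $n_L\le n_{L_0}$ and $n^*_L\le n^*_{L_0}$, so Theorems~\ref{thm:split} and~\ref{thm:pairs} give the upper bounds in~(1).

If $L$ is totally split, choose one round ball in $Q$ for each component, with mutual distances at least~$\eps$. In each of them place $n$ tiny copies of the corresponding knot in disjoint smaller balls. Joining the small balls by disjoint thin tubes gives a split family of $n$ copies of~$L$, for any~$n$.
If $L$ is an unlink, represent it by an $\eps$-thick union of coplanar round circles and translate it to $n$ parallel planes.
\end{proof}

\begin{example}
Let $L$ consist of a nontrivial knot and its preferred longitude. The two components bound disjoint Seifert surfaces, so all Milnor invariants of $L$ vanish. The link is non-split because the longitude is essential in the complement of the knot. Hence $\log n_L(\eps)$ has order~$\eps^{-3}$. The same holds for the Whitehead link, the Borromean rings, and every nontrivial Brunnian link with at least two components.
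\end{example}

\begin{cor}
A pairwise split family of smooth links in $\R^3$, none of which is an unlink, is at most countable.
\end{cor}

\begin{proof}
Each member is $(1/j)$-thick and lies in $[-j,j]^3$ for some positive integer~$j$. By Theorem~\ref{thm:thick} and scaling, each $j$ serves for finitely many members.
\end{proof}

\section{Proofs}\label{sec:proofs}

The proof of Proposition~\ref{prop:quotient} uses one deep result. \emph{If $M$ is a compact orientable irreducible $3$-manifold whose boundary is a union of tori, then $\pi_1M$ is good in the sense of Serre}~\cite[Ch.~I, \S2.6]{Ser97}. This follows from work of Agol~\cite{Ago13}, Wise~\cite{Wis21}, and Wilton and Zalesskii~\cite{WZ10}; see~\cite{Cav12} and~\cite{AFW15}. We need only the following part of it: \emph{every class in $H^2(\pi_1M;\F)$ is pulled back from a finite quotient of~$\pi_1M$.}

\begin{proof}[Proof of Proposition~\ref{prop:quotient}]
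Put $X=\SSS^3\setminus L$. Since $L$ is non-split, its exterior is irreducible, and $X$ is aspherical by the sphere theorem~\cite{Pap57}. Thus $H^2(X;\F)=H^2(\pi_1X;\F)$.
This vector space has finite dimension. Apply the result above to each element of a basis and pass to a common finite quotient~$G$. We obtain a map $f\colon X\to BG$ that is surjective on $H^2(\,\cdot\,;\F)$. By duality,
$$
f_*\colon H_2(X;\F)\to H_2(BG;\F)
$$
is injective.

Let $\Sigma$ be a wall for $(A,B)$. An arc from $A$ to $B$ with interior in $X$ has odd intersection number with~$\Sigma$. Hence $[\Sigma]\ne0$ in $H_2(X;\F)$, and $f_*[\Sigma]\ne0$.

Suppose that $f$ is null-homotopic on both $\Sigma_1$ and~$\Sigma_2$. Attach a disk to $\Sigma$ along each circle of $\Sigma_1\cap\Sigma_2$, and extend $f|_\Sigma$ over these disks. Each component $P$ of $\Sigma_1$ or $\Sigma_2$, together with the disks attached along its boundary, is a closed surface~$\widehat P$. Every disk is used twice, so $[\Sigma]=\sum_P[\widehat P]$ modulo~$2$.
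The group $\pi_1\widehat P$ is a quotient of $\pi_1P$, so its image in $G$ is trivial. Since $BG$ is aspherical, the extended map is null-homotopic on each~$\widehat P$. Therefore $f_*[\Sigma]=0$, a contradiction.
\end{proof}

\begin{rmrk}
The last step is the standard fact that a class of degree two on an aspherical space has category weight at least two; see~\cite{Rud99}. In terms of covers, it says that $f|_\Sigma$ would factor up to homotopy through the nerve of the cover of $\Sigma$ by the surfaces~$P$, and this nerve is a graph.
\end{rmrk}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Take a finite pairwise split family of $\eps$-separated copies $L_j$ of~$L$ in~$Q$. Transporting $f$ by an ambient isotopy, we get maps $f_j\colon\SSS^3\setminus L_j\to BG$ with the property stated in Proposition~\ref{prop:quotient}.
Divide each $L_j$ into one component and the rest, and apply Lemma~\ref{lem:walls}. Fix one class, and let $\Sigma$ be its wall.

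A closed connected orientable surface of genus $g$ has at most $|G|^{2g}$ homotopy classes of maps to~$BG$. So $\Sigma$ has at most $|G|^{2h}$ such classes. It remains to show that $f_i|_\Sigma$ and $f_j|_\Sigma$ are not homotopic when $L_i$ and $L_j$ are distinct members of our class.

Suppose that they are homotopic. Since $L_i$ and $L_j$ are split from each other, $\SSS^3$ is the union of two balls $D_i$ and $D_j$ with common boundary, such that $L_i\subset\inte D_i$ and $L_j\subset\inte D_j$. We may assume that the common boundary is transverse to~$\Sigma$.
The map $f_i$ is defined on the whole ball $D_j$, so it is null-homotopic on $\Sigma\cap D_j$. In the same way, $f_j$ is null-homotopic on $\Sigma\cap D_i$, and therefore so is~$f_i$. This contradicts Proposition~\ref{prop:quotient} for~$L_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thick}]
A link $L$ that is not an unlink has a component $K$ whose peripheral torus is $\pi_1$-injective in $\SSS^3\setminus L$. Indeed, if the peripheral torus of a component is not $\pi_1$-injective, then by the loop theorem this component bounds a disk disjoint from the other components. If all components do so, $L$ is an unlink.

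Choose such a component $K$ in each member of the family. Let $R$ be the union of the cells that meet~$K$, and record the pair formed by $R$ and the class $[K]\in H_1(R;\F)$. There are at most $2^{k^3+h}$ possible records.

Suppose that distinct members $L$ and $L'$, with chosen components $K$ and~$K'$, have the same record. Let $N$ be the open $\eps$-neighborhood of~$K$. By Remark~\ref{rmrk:reach}, it is a tubular neighborhood of $K$ that misses the other components of~$L$. Cells have diameter less than~$\eps$, so $K'\subset R\subset N$, and $[K']=[K]\ne0$ in $H_1(N;\F)$.
Thus $K'$ is an essential loop in $N\setminus K$. By the choice of~$K$, it is essential in $\SSS^3\setminus L$. But $K'$ lies in a ball that misses~$L$, a contradiction.
\end{proof}

For Theorem~\ref{thm:lower} we need a way to perform one crossing in exponentially many layers at once. We regard a motion of distinct points in $\CC$ as a braid, and call the imaginary part of a point its \emph{height}.

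Suppose that distinct real numbers $y_w$ are given, and that points $a_w$ and $b_w$ start at $-2+iy_w$ and $2+iy_w$, respectively. The \emph{layered exchange} is the following motion. Each $a_w$ rises slightly and each $b_w$ descends slightly. Then they travel horizontally to the opposite vertical lines $\Re z=\pm2$ and return to the height~$y_w$. For different $w$ this takes place in disjoint horizontal strips.

\begin{lem}\label{lem:exchange}
There is an absolute constant $C_0$ with the following property. For every $m\ge0$ there are distinct numbers $y_w\in[0,1]$, indexed by $w\in\{0,1\}^m$, and smooth paths
$$
a_w,\,b_w\colon[0,m+1]\to\{z\in\CC\mid |z|\le3\},
$$
constant near the ends of the interval, such that
\begin{enumerate}
\item the $2^{m+1}$ paths form a braid that is isotopic, with fixed ends, to the layered exchange;
\item $|a_w(t)-b_w(t)|\ge1$ for all $w$ and~$t$;
\item the first two derivatives of all paths are bounded by~$C_0$.
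\end{enumerate}
\end{lem}

\begin{proof}
For $m=0$, take $y=0$ and let $a$ and $b=-a$ make half a turn along the circle $|z|=2$, with $a$ passing through~$2i$.

Suppose that the motion has been constructed for~$m$, and fix an isotopy to the layered exchange. Choose a positive $\eta\le2^{-m-1}$ that is much smaller than all distances between points during this isotopy, and much smaller than all vertical gaps in the horizontal stage of the layered exchange. On $[0,m+1]$, put
$$
a_{w0}=a_w,\quad b_{w0}=b_w,\quad a_{w1}=a_w+i\eta,\quad b_{w1}=b_w+i\eta,
$$
and set $y_{w0}=y_w$, $y_{w1}=y_w+\eta$.
We may double the strands in the same way throughout the isotopy. Thus the doubled braid is isotopic to a braid in which, for each~$w$, four points travel horizontally in their own strip. From bottom to top, their order is
$$
b_{w0},\ b_{w1},\ a_{w0},\ a_{w1}.
$$
In the layered exchange that we want, the order is
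$$
b_{w0},\ a_{w0},\ b_{w1},\ a_{w1}.
$$

While the four heights are distinct and fixed, the timing of the horizontal motions does not affect the braid. So in both braids we may let the lowest point $b_{w0}$ and the highest point $a_{w1}$ travel first. What remains is an exchange of $a_{w0}$ and $b_{w1}$ in the band between those two points, and the two braids perform it in opposite senses. Hence the braid we want is the doubled braid followed, for each~$w$, by one full twist of $a_{w0}$ and $b_{w1}$ along the segment joining their final positions.

We perform these twists simultaneously during the time interval $[m+1,m+2]$. At time $m+1$, the four points belonging to $w$ are the corners of the rectangle
$$
|\Re z|\le2,\qquad y_w\le\Im z\le y_w+\eta,
$$
with $a_{w0}$ at the lower right and $b_{w1}$ at the upper left. These rectangles are pairwise disjoint.
Move $a_{w0}$ along the lower side to its midpoint, and move $b_{w1}$ along the upper side to its midpoint. Let the two points make one full turn, in the required sense, along the circle that has them as the ends of a diameter. Then move them back. The points $b_{w0}$ and $a_{w1}$ stay at rest. This proves~(1).

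On $[0,m+1]$, each new pair is a translate of an old pair. On $[m+1,m+2]$, the point $b_{w0}$ stays on the left side while $\Re a_{w0}\ge-\eta/2$, and the point $a_{w1}$ stays on the right side while $\Re b_{w1}\le\eta/2$. This proves~(2).
If we use the same time parametrizations at every step, the new motions have derivatives bounded by an absolute constant. Translation does not change the derivatives of the old motions, so (3) holds.
Finally, the numbers $\eta$ used at all steps add up to less than~$1$. Hence every point lies either within distance $1$ of the circle $|z|=2$ or in the rectangle $|\Re z|\le2$, $0\le\Im z\le1$, and so $|z|\le3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Alexander's theorem, $L$ is the closure of a braid $\beta$ with $s\ge2$ strands, given by a word of length $\ell\ge1$ in the standard generators~$\sigma_j^{\pm1}$. In this proof, constants may depend on $s$ and $\ell$ but not on~$m$.

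1) We construct a split family of $2^m$ copies of~$L$ in a long box.

Start with the points $4j+iy_w$, where $1\le j\le s$ and $w\in\{0,1\}^m$. For each letter $\sigma_j^{\pm1}$ of the word, apply the motion of Lemma~\ref{lem:exchange}, translated by $4j+2$, to the columns $j$ and $j+1$. Run this motion forward or backward according to the sign of the letter, and keep the other columns at rest.
We obtain a braid in $\CC\times[0,T]$, where $T=\ell(m+1)$. The isotopy in Lemma~\ref{lem:exchange} can be confined to the strip $|\Re z|<4$, by compressing the plane into this strip while fixing the set $|\Re z|\le3$. Hence our braid is isotopic, within the half-space $\Re z>0$, to $2^m$ copies of~$\beta$ lying in disjoint thin slabs around the planes $\Im z=y_w$.

Close the braid as follows. In the plane $\Im z=y_w$, join the two endpoints over $4j+iy_w$ by an arc that makes a U-turn at each end and runs back along the line $\Re z=-4j$. The U-turns for different $j$ are nested and have fixed smooth shapes.
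The strands with index $w$ now form a link $L_w$ isotopic to~$L$. The family $\{L_w\}$ is split, because an isotopy of the whole family moves its members into disjoint slabs.
All the links lie in a box of size $(T+2b)\times2b\times2b$, where $b$ is a constant.

At each moment, the $s$ points with a given index $w$ are at mutual distances at least~$1$, and their velocities and accelerations are bounded. So there is a constant $\kappa$ such that each $L_w$ has the following two properties:
\begin{itemize}
\item[(i)] its curvature is at most~$\kappa$;
\item[(ii)] any two of its points at distance $d<1/\kappa$ are joined in $L_w$ by an arc of length at most~$\kappa d$.
\end{itemize}

2) We fold the box into a cube.

Cut the box into at most $p^3$ equal blocks of bounded length, where $p=O((m+1)^{1/3})$; by lengthening the box slightly, we may take this length to be a constant. Consider a $p\times p\times p$ array of cubes with side $10b$, and a path that visits each cube once, passing through common faces. Map the successive blocks into the successive cubes. Each block becomes either a straight tube or a smooth elbow of a fixed shape, with cross-section $2b\times2b$ and with ends centered on faces of the cube.

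This gives an orientation-preserving embedding of the box. Since the box is a ball, the embedding preserves the isotopy type of each link and the splitting of the family. Up to isometries, it is given on each block by one of finitely many fixed smooth embeddings. The images of nonconsecutive blocks are at distance at least~$b$. Hence the images of the links $L_w$ still satisfy (i) and~(ii), with a larger constant~$\kappa$.

3) We estimate the thickness.

By Federer's criterion~\cite[Theorem~4.18]{Fed59}, a link is $\rho$-thick if, for all its points $x$ and~$y$, the distance from $y$ to the tangent line at $x$ is at most $|x-y|^2/(2\rho)$. Put $d=|x-y|$. If $d<1/\kappa$, then (i) and~(ii) bound this distance by $\kappa^3d^2/2$. If $d\ge1/\kappa$, it is at most $d\le\kappa d^2$. So our links are $\rho$-thick for a constant $\rho>0$.

Scaling the array to~$Q$, we obtain a split family of $2^m$ copies of~$L$, each of which is $c(m+1)^{-1/3}$-thick for a constant $c>0$. Taking $m=\lfloor(c/\eps)^3\rfloor-1$ proves the theorem.
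\end{proof}

\section{Concluding remarks}

We end with some questions that our results leave open.

\begin{enumerate}

\item {\bf The constant in the exponent.}
For every link $L$ that is not totally split, Theorem~\ref{thm:split} gives
$$
\limsup_{\eps\to0}\ \eps^3\log_2 n_L(\eps)\le3\sqrt3.
$$
We do not know the true constant, even for the Hopf link. \emph{Does $\eps^3\log n_L(\eps)$ have a limit? If so, is the limit the same for all non-split links with two components?}

\item {\bf Uniformity for pairwise split families.}
The bounds in Theorems~\ref{thm:split} and~\ref{thm:thick} do not depend on the link types, while the bound in Theorem~\ref{thm:pairs} does. \emph{Can $Q$ contain an infinite pairwise split family of $\eps$-separated non-split links with two components?} By Theorem~\ref{thm:pairs}, such a family would contain infinitely many isotopy types.

\item {\bf Larger sets of spherical neighbors.}
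One may allow some pairs of components to come close, and forbid small balls only from meeting certain triples or larger sets of components. This is a restriction on the nerve of the nearest-point cover near the link, and Lemma~\ref{lem:walls} need not apply to it. \emph{For which links and which restrictions is the packing number finite?}

\item {\bf Higher dimensions.}
Lemma~\ref{lem:walls} has an analog in $\R^d$, with walls built from $O(\eps^{-d})$ cells. Both of our obstructions, however, use properties of surfaces and $3$-manifolds. \emph{Is the packing number of every non-split link of at least two spheres in $\R^d$ at most $\exp(C_L\eps^{-d})$?}
\end{enumerate}

\end{document}
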